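\documentclass[12pt]{amsart}
\usepackage{mathtools,amssymb,amsthm,fullpage,enumitem}
\usepackage{hyperref}

\newcommand\GL{\operatorname{GL}}
\newcommand\z{\mathbf{z}}
\newcommand\bb{\mathbf{b}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\oo{\mathfrak{o}}
\newcommand\pp{\mathfrak{p}}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ket}{\lvert}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Iwahori-metaplectic duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brubaker, Buciumas, Bump and Gustafsson showed that one family of lattice models computes both the parahoric Whittaker functions of $\GL_r$ and the spherical Whittaker functions of its metaplectic covers. We deduce their theorem from a single one-variable integration, without intertwining operators, Yang-Baxter equations, Gamma-Delta duality or cell decompositions. The parahoric-metaplectic identity that they conjectured, and that Venkateswaran proved, follows in a paragraph. We also reprove their description of the row transfer matrices as half-vertex operators, by finding the Boltzmann weights as coefficients of an exchange relation in the quantum exterior algebra.
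\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two kinds of Whittaker functions over a non-archimedean local field $F$ can be computed by summing over configurations of paths in a grid:
\begin{itemize}
\item the Iwahori and parahoric Whittaker functions of $\GL_r(F)$, by \emph{Iwahori ice}~\cite{Iwahori};
\item the spherical Whittaker functions of an $n$-fold cover of $\GL_r(F)$, by \emph{metaplectic ice}~\cite{mice,BBB}.
\end{itemize}
Brubaker, Buciumas, Bump and Gustafsson~\cite{Duality} discovered that both computations take place in one family of models, and named this \emph{Iwahori-metaplectic duality}. The precise statement is their Theorem~A, refined as Theorem~A$'$. Its proof uses the main theorems of \cite{Iwahori} and \cite{Metahori}, each of which matches a recursion from intertwining operators with a recursion from the Yang-Baxter equation. It then needs an argument for merging colors and the Gamma-Delta duality of~\cite{BBB}. We use none of these results and prove the theorem from the definition of the Whittaker functions.

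The closest earlier work is the direct evaluation of the Jacquet integral by McNamara~\cite{McNamara} for spherical vectors and by Naprienko~\cite{Naprienko} for Iwahori vectors. They construct an explicit Iwasawa or Iwahori decomposition of a general unipotent matrix, cut the unipotent group into cells, express the Whittaker character in coordinates on each cell, integrate, and convert the resulting Lusztig data into patterns or states. From them we take the rank one identity~\eqref{eq:rankone} and the way of splitting one variable into a small and a large range. Induction on the rank is also the method of Brubaker, Bump and Friedberg~\cite{BBF}.

Our simplification is to let one coefficient of the character vary. This gives a family of partial Jacquet integrals that is closed under integrating out one matrix entry (Lemma~\ref{lem:step}), so cells and their coordinates are never needed. The lemma applies to each parahoric subgroup and each Whittaker functional, and iterating it along the last row of the matrix produces a row of Delta metaplectic ice. The same formula, reflected by the outer automorphism of $\GL_r$, produces a row of Iwahori ice. The reflection agrees with the observation of Gustafsson and Westerlund~\cite{GW} that Iwahori ice is a model of Gamma type.

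We also treat the result that motivated~\cite{Duality}, their Theorem~G, which identifies the row transfer matrices with half-vertex operators on the $q$-Fock space of Kashiwara, Miwa and Stern~\cite{KMS}. It is proved there by appeal to the argument of~\cite{Vertex}; see \cite{BS,Hardt} for related results. That argument computes how the half-vertex operator commutes with creation operators and checks by cases that the transfer matrix does the same. We keep the first computation. In place of the second we represent each horizontal spin by an element of the quantum exterior algebra, after which two short identities give the Boltzmann weights and the row telescopes, as in a matrix product ansatz.

We quote only standard structure theory of the covering group and the construction of the Fock space. The facts used are listed at the start of Sections~\ref{sec:branching} and~\ref{sec:fock}. The Yang-Baxter equations of \cite[Theorem~B]{Duality} are neither used nor reproved.

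\section{Statement of results}\label{sec:results}

We write $[S]$ for $1$ if the statement $S$ holds and $0$ otherwise, and $|\mu|$ for the sum of the entries of $\mu$. Let $\rho=(r-1,\ldots,1,0)$ and let $w_0\in S_r$ be the long element. The field $F$ has integers $\oo$, maximal ideal $\pp=\varpi\oo$ and residue cardinality $v^{-1}$.

Fix $m\geqslant1$ and let $\bar k\in\{0,\ldots,m-1\}$ be the residue of $k$ modulo $m$. We call these residues \emph{colors}; the color $c_i$ of~\cite{Duality} is our $m-i$. Column numbers in the grid increase to the left. A vertical edge is empty ($0$) or occupied ($1$). A horizontal edge is empty ($+$) or occupied by a color $a$. Fix nonzero parameters $q$, $\Phi$ and $\alpha_{a,k}$, the last $m$-periodic in each index with $\alpha_{a,k}\alpha_{k,a}=\alpha_{k,k}=1$. Table~\ref{tab:weights} lists the allowed vertices and their weights, together with two specializations:
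\begin{itemize}
\item \emph{Iwahori}: $q^2=v^{-1}$, $\Phi=q^{-1}$, and $\alpha_{a,k}=q$ for $0\leqslant a<k<m$;
\item \emph{metaplectic}: $m=n$, $q^2=v$, $\Phi=-q$, and $\alpha_{a,k}=-g(a-k)/q$ for $a\not\equiv k$, where $g$ is the Gauss sum~\eqref{eq:gauss}.
\end{itemize}

\begin{table}[htb]
\centering\footnotesize
\caption{Vertices in column $k$ of a row with parameter $z$. Here $\varepsilon=[a=\bar k]$.}
\label{tab:weights}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & $\mathtt a_1$ & $\mathtt a_2$ & $\mathtt b_1$ & $\mathtt b_2$ & $\mathtt c_1$ & $\mathtt c_2$\\\hline
left, top & $+,0$ & $a,1$ & $+,1$ & $a,0$ & $\bar k,0$ & $+,1$\\
bottom, right & $0,+$ & $1,a$ & $1,+$ & $0,a$ & $1,+$ & $0,\bar k$\\\hline\hline
general & $1$ & $\Phi\alpha_{a,k}(qz)^\varepsilon$ & $-\Phi/q$ & $z^\varepsilon$ & $-(\Phi/q)(1-q^2)z$ & $1$\\\hline
Iwahori & $1$ & $v^{[a>\bar k]}z^\varepsilon$ & $-v$ & $z^\varepsilon$ & $(1-v)z$ & $1$\\\hline
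metaplectic & $1$ & $g(a-k)z^\varepsilon$ & $1$ & $z^\varepsilon$ & $(1-v)z$ & $1$\\\hline
\end{tabular}
\end{table}

\subsection{Results for finite systems}

Take $r$ rows with parameters $\z=(z_1,\ldots,z_r)$ from the top down, and sufficiently many columns $k\geqslant0$. The left and bottom boundaries are empty, the top boundary is occupied in columns $\mu_1>\cdots>\mu_r\geqslant0$, and the right boundary has colors $\tau=(\tau_1,\ldots,\tau_r)$ from the top down. The partition function $Z_{\mu,\tau}(\z)$ is the sum over all states of the product of the vertex weights.

There are no states unless $\bar\mu$ is a rearrangement of $\tau$. In that case let $\bb$ be the weakly increasing rearrangement, let $w,w'\in S_r$ be shortest with $\tau=w\bb$ and $\bar\mu=w'\bb$, and put $\lambda=\floor{\mu/m}-\rho$. Let $P$ be the standard parabolic subgroup whose Levi factor has Weyl group the stabilizer of $\bb$.

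The standard bases $\phi^P_w$ of parahoric Whittaker functions and $\tilde\phi^\circ_\theta$ of spherical metaplectic Whittaker functions are recalled in Section~\ref{sec:branching}, and the two ice models in Section~\ref{sec:specializations}.

\begin{maintheorem}[{\cite[Theorems A and A$'$]{Duality}}]\label{thm:duality}
\leavevmode
\begin{enumerate}[label={\upshape(\roman*)}]
\item For every $m$,
\[ Z_{\mu,\tau}(\z)|_{\mathrm{Iwahori}}=\z^\rho\phi^P_w(\z;\varpi^{-\lambda}w'). \]
For $m=r$ the system is Iwahori ice with boundary data $(P,\lambda,w,w')$.
\item For $m=n$ and $\theta\in\{0,\ldots,n-1\}^r$,
\[ \z^\theta Z_{\mu,w_0\theta}(w_0\z^n)|_{\mathrm{metaplectic}}
=Z^\Delta_{\mu,w_0\theta+1}(w_0\z)=\z^\rho\tilde\phi^\circ_\theta(\z;\varpi^{\rho-\mu}), \]
where $Z^\Delta_{\mu,\gamma}$ is the partition function of Delta metaplectic ice with right boundary charges~$\gamma$.
\end{enumerate}
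The boundary data of the family and of the ice model correspond bijectively, in case \textup{(i)} up to an order-preserving renaming of colors.
\end{maintheorem}

\subsection{An application to \texorpdfstring{$p$}{p}-adic Whittaker functions}

Part (i) expresses the values of $\phi^P_w$ as polynomials in $v$, so we may replace $v$ by $v^{-1}$ in them.

\begin{maincorollary}\label{cor:duality}
Let $m=n$ and $\theta\in\{0,\ldots,n-1\}^r$. Then $\tilde\phi^\circ_\theta(\z;\varpi^{\rho-\mu})$ vanishes unless $\bar\mu$ is a rearrangement of $\theta$. In that case, with $\mathbf y=w_0\z^n$ and $P,\lambda,w,w'$ attached to $\mu$ and $\tau=w_0\theta$,
\[ \z^{\rho-\theta}\tilde\phi^\circ_\theta(\z;\varpi^{\rho-\mu})
=(-v)^{r(r-1)/2}\,\frac{C(\bar\mu)}{C(\theta)}\cdot
\Bigl(\mathbf y^\rho\phi^P_w(\mathbf y;\varpi^{-\lambda}w')\Bigr)\Big|_{v\mapsto v^{-1}}, \]
where $C(a)$ is the product of $-g(a_i-a_j)/v$ over all $i<j$ with $a_i<a_j$.
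\end{maincorollary}

When $\theta$ has distinct entries this is the comparison of Whittaker functions in \cite[Theorem~D]{Duality}. An extension to all $\theta$ was conjectured there and proved by Venkateswaran~\cite{Venkateswaran} using representations of Hecke algebras.

\subsection{Results for infinite systems}

The twisted $q$-Fock space $\mathfrak F$ of \cite{KMS,Vertex} has a basis of wedges $u_{i_d}\wedge u_{i_{d-1}}\wedge\cdots$ with decreasing indices and $i_k=k$ for $k\ll0$. The operator $J_0$ multiplies this wedge by $d$. For $s>0$ the operator $J_s$ acts by the Leibniz rule from $u_k\mapsto u_{k-sm}$. For $\mu_1>\cdots>\mu_N\geqslant0$ put
\[ \ket\mu=u_{\mu_1}\wedge\cdots\wedge u_{\mu_N}\wedge u_{-1}\wedge u_{-2}\wedge\cdots. \]
Define $T(z)\ket\mu$ to be the sum of the $\ket\nu$, each multiplied by the weight of the one-row state on columns $k\geqslant0$ with top $\mu$, bottom $\nu$ and both ends empty. Extend $T(z)$ to $\mathfrak F$ by $T(z)Q=(-\Phi/q)^mQT(z)$, where $Q$ adds $m$ to every index.

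\begin{maintheorem}[{\cite[Theorem G]{Duality}}]\label{thm:fock}
For all $m$, $\Phi$ and $\alpha$,
\[ T(z)=\Bigl(-\frac\Phi q\Bigr)^{J_0+1}e^{H(z)},\qquad H(z)=\sum_{s\geqslant1}\frac{1-q^{2s}}{s}z^sJ_s. \]
\end{maintheorem}

This is the Hamiltonian of~\cite{Vertex}, with $z^n$ there written as our row parameter $z$. The factor $1/s$ is missing from the displayed formula in~\cite{Duality}.

\section{A branching rule for Whittaker functions}\label{sec:branching}

\subsection{The covering group}

Let $K=\GL_r(\oo)$, let $U$ and $U_-$ be the upper and lower unipotent groups, and let $e_{ij}(x)$ be the elementary matrices. Put $\delta(\varpi^\nu)=\prod_{i<j}v^{\nu_i-\nu_j}$. All integrals use the additive Haar measure giving $\oo$ volume $1$ in each coordinate.

Assume that $n$ is a unit in $\oo$, that $F$ contains the $n$-th roots of unity, which we embed in $\mathbb C$, and that $-1$ is an $n$-th power. The last condition is equivalent to $g(a)g(-a)=v$ for all $a\not\equiv0$, which the metaplectic specialization requires. It makes the $n$-th power Hilbert symbols $(-1,x)$ and $(\varpi,\varpi)$ trivial. We use the following standard properties of the $n$-fold cover $\tilde G$ of $\GL_r(F)$ considered in \cite{BBB,Metahori,Duality}.
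\begin{enumerate}[label=(M\arabic*)]
\item The cover splits over $K$, over $\{\varpi^\nu:\nu\in\ZZ^r\}$ and over unipotent subgroups. The unipotent splittings are compatible with one another, with conjugation and with the splitting of $K$. We regard all these groups as subgroups of $\tilde G$.
\item Lifts of the diagonal matrices $x^\lambda$ and $y^\nu$ have commutator $(x,y)^{\lambda\cdot\nu}$.
\item Let $j<r$, let $\beta\in\ZZ^r$ have entries $1$ and $-1$ in positions $j$ and $r$ and zeros elsewhere, and let $\dot s\in K$ be $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in these positions. Then
\begin{equation}\label{eq:rankone}
e_{rj}(\varpi^{-d})=e_{jr}(\varpi^d)\,\varpi^{d\beta}\,\dot s\,e_{jr}(\varpi^d).
\end{equation}
\end{enumerate}
The matrix identity \eqref{eq:rankone} lifts to $\tilde G$ by the Steinberg relations, because all symbols formed from $-1$ and $\varpi$ are trivial.

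Let $\psi$ be a character of $F$ with conductor $\oo$. The character $\chi(\epsilon)=(\varpi,\epsilon)$ of $\oo^\times$ has order $n$ and is trivial on $1+\pp$. Put
\begin{equation}\label{eq:gauss}
g(a,y)=\int_{\oo^\times}\chi(\epsilon)^a\psi(y\epsilon)\,d\epsilon,\qquad g(a)=g(a,\varpi^{-1}).
\end{equation}
(Some authors use the opposite sign for $a$.) Orthogonality of characters gives $g(0)=-v$ and
\begin{equation}\label{eq:gaussvalues}
g(a,y)=(1-v)[a\equiv0\bmod n]\quad\text{if }y\in\oo,\qquad g(a,y)=0\quad\text{if }y\notin\pp^{-1}.
\end{equation}

\subsection{Whittaker functions}

To treat both cases together, fix a second integer $\ell\geqslant1$. We will take $(n,\ell)=(1,m)$ in the Iwahori case and $(n,\ell)=(m,1)$ in the metaplectic case. A word $b\in\{0,\ldots,\ell-1\}^r$ defines a parahoric subgroup
\[ K_b=\{k\in K: k_{ij}\in\pp\text{ whenever }b_i<b_j\}, \]
and $wK_bw^{-1}=K_{wb}$ for $w\in S_r$. Fix a word $\tau$ and $\theta\in(\ZZ/n\ZZ)^r$. By the Iwasawa and Bruhat decompositions there is a unique function $f_b=f_b^{\theta,\tau}$ on $\tilde G$ with
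\begin{equation}\label{eq:f}
f_b(\zeta u\varpi^{-\nu}wk)=\zeta\,\delta^{-1/2}(\varpi^\nu)\,\z^\nu\,[\nu\equiv\theta\bmod n]\,[wb=\tau]
\end{equation}
for $\zeta$ a root of unity in the kernel of the cover, $u\in U$, $\nu\in\ZZ^r$, $w\in S_r$ and $k\in K_b$. It satisfies $f_b(hw)=f_{wb}(h)$. With $\bb$ the increasing rearrangement of $\tau$, form the Jacquet integral
\[ \phi(\z;\varpi^{-\lambda}w')=\delta^{1/2}(\varpi^{-\lambda})\int_{U_-}f_{\bb}^{\theta-\rho,\tau}(u\varpi^{-\lambda}w')\,\psi\Bigl(\sum_iu_{i+1,i}\Bigr)du. \]
In the normalization of \cite{Iwahori,Metahori,Duality}, this is $\phi^P_w$ when $n=1$ and $\tau=w\bb$. When $\ell=1$ it is $\tilde\phi^\circ_\theta$, the part of the spherical Jacquet integral whose exponents are congruent to $\theta-\rho$.

We work in the region $|z_1|>\cdots>|z_r|$. There every integral in this section converges absolutely, being dominated by a Gindikin-Karpelevich integral. Our formulas are Laurent polynomials in $\z$, so they also give the analytic continuation.

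Write any $\mu\in\ZZ^r$ as $\mu=\ell\kappa+b$ with $b$ a word, put $y_i(\kappa)=\varpi^{\kappa_i-\kappa_{i+1}-1}$, and define
\begin{equation}\label{eq:W}
W_{\theta,\tau}(\z;\mu)=\delta^{1/2}(\varpi^\kappa)\int_{U_-}f_b(\varpi^{-\kappa}u)\,\psi\Bigl(\sum_{i=1}^{r-1}y_i(\kappa)u_{i+1,i}\Bigr)du.
\end{equation}
Conjugating the variable by $\varpi^{\rho-\kappa}$ and using $f_b^{\theta-\rho,\tau}(\varpi^\rho h)=\delta^{1/2}(\varpi^\rho)\z^{-\rho}f_b(h)$ shows that
\begin{equation}\label{eq:Wphi}
W_{\theta,\tau}(\z;\mu)=\z^\rho\phi(\z;\varpi^{\rho-\kappa}w')\qquad\text{if }b=w'\bb.
\end{equation}
If $b$ is not a rearrangement of $\tau$, then $f_b=0$.

Translating $u$ on the right by $e_{i+1,i}(x)\in K_b$ shows that \eqref{eq:W} vanishes unless $y_i(\kappa)\pp^{[b_{i+1}<b_i]}\subseteq\oo$. Moreover
\begin{equation}\label{eq:strict}
y_i(\kappa)\pp^{[b_{i+1}<b_i]}\subseteq\oo\iff\kappa_i-\kappa_{i+1}-1\geqslant-[b_{i+1}<b_i]\iff\mu_i>\mu_{i+1}.
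\end{equation}
So $W_{\theta,\tau}(\z;\mu)=0$ unless $\mu$ is \emph{strict}, that is, strictly decreasing. Adding $1$ to all entries of $\kappa$ and $\theta$ multiplies \eqref{eq:W} by $z_1\cdots z_r$, so the values in Theorem~\ref{thm:duality} determine all the others.

\subsection{Integrating one entry}

For $0\leqslant j<r$ let $U_j$ be the subgroup of $U_-$ on which $u_{ri}=0$ for $j<i<r$. For $y\in F$ put
\[ I_j(\kappa,b,y)=\delta^{1/2}(\varpi^\kappa)\int_{U_j}f_b(\varpi^{-\kappa}u)\,\psi\Bigl(\sum_{i=1}^{r-2}y_i(\kappa)u_{i+1,i}+yu_{rj}\Bigr)du, \]
omitting the last term if $j=0$. These integrals interpolate between ranks $r$ and $r-1$. If a prime on a tuple deletes its last entry, then
\begin{equation}\label{eq:ends}
\begin{aligned}
I_{r-1}(\kappa,b,y_{r-1}(\kappa))&=W_{\theta,\tau}(\z;\mu),\\
I_0(\kappa,b,y)&=[\kappa_r\equiv\theta_r\bmod n]\,[b_r=\tau_r]\,z_r^{\kappa_r}\,W_{\theta',\tau'}(\z';\mu'),
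\end{aligned}
\end{equation}
with $W=1$ in rank $0$. For the second line, decompose $\varpi^{-\kappa'}u$ as in \eqref{eq:f} inside the cover of $\GL_{r-1}$. Its torus part $\varpi^{-\nu}$ has $|\nu|=|\kappa'|$, so the characters $\delta$ of the two groups agree on $\varpi^{\kappa'-\nu}$.

\begin{lemma}\label{lem:step}
Let $1\leqslant j<r$, let $\beta$ be as in \textup{(M3)}, let $s$ be the transposition of $j$ and $r$, and put $\eta=[b_r<b_j]$. Then
\begin{multline*}
I_j(\kappa,b,y)=\Bigl(\int_{\pp^\eta}\psi(yx)\,dx\Bigr)I_{j-1}(\kappa,b,0)\\
+\sum_{d\geqslant1-\eta}g(\theta_r-\kappa_r,y\varpi^{-d})\,I_{j-1}(\kappa-d\beta,sb,y_{j-1}(\kappa)).
\end{multline*}
For $j=1$ the last argument of $I_0$ is ignored.
\end{lemma}

\begin{proof}
Let $L(x)$ be the integral $I_{j-1}(\kappa,b,0)$ with $f_b(\varpi^{-\kappa}u)$ replaced by $f_b(\varpi^{-\kappa}u\,e_{rj}(x))$. Since $U_j=U_{j-1}e_{rj}(F)$,
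\[ I_j(\kappa,b,y)=\int_FL(x)\psi(yx)\,dx. \]
For $x\in\pp^\eta$ we have $e_{rj}(x)\in K_b$, which gives the first term. The remaining $x$ are $\epsilon\varpi^{-d}$ with $\epsilon\in\oo^\times$ and $d\geqslant1-\eta$, and $dx=v^{-d}d\epsilon$. So it suffices to show that
\begin{equation}\label{eq:L}
L(\epsilon\varpi^{-d})=\chi(\epsilon)^{\theta_r-\kappa_r}\,v^d\,I_{j-1}(\kappa-d\beta,sb,y_{j-1}(\kappa)).
\end{equation}

Let $t=\operatorname{diag}(1,\ldots,1,\epsilon)\in K_b$. By (M2), $t\varpi^{-\nu}=\chi(\epsilon)^{\nu_r}\varpi^{-\nu}t$, and hence
\[ f_b(\varpi^{-\kappa}tht^{-1})=\chi(\epsilon)^{\theta_r-\kappa_r}f_b(\varpi^{-\kappa}h). \]
Conjugation by $t$ sends $e_{rj}(x)$ to $e_{rj}(\epsilon x)$ and preserves the group, the measure and the character in $L$. This reduces \eqref{eq:L} to $\epsilon=1$.

Now substitute \eqref{eq:rankone}. Its last factor lies in $K_b$, because $d=0$ occurs only if $b_r<b_j$. The factor $\dot s$ turns $f_b$ into $f_{sb}$. It remains to move $e_{jr}(c)$, with $c=\varpi^d$, and then $\varpi^{d\beta}$ to the left of $u$.

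Write $u=u_0u_1$ with $u_0\in U_0$ and $u_1=\prod_{i<j}e_{ri}(u_{ri})$. From $e_{ri}(x)e_{jr}(c)=e_{jr}(c)e_{ji}(-cx)e_{ri}(x)$ we get
\[ u\,e_{jr}(c)=\bigl(u_0e_{jr}(c)u_0^{-1}\bigr)\,\hat u,\qquad \hat u=u_0\Bigl(\prod_{i<j}e_{ji}(-cu_{ri})\Bigr)u_1\in U_{j-1}. \]
The first factor lies in $U$ and does not affect $f_{sb}$. The map $u\mapsto\hat u$ preserves the measure and the last row. Of the entries in the character it changes only one, by $u_{j,j-1}=\hat u_{j,j-1}+c\,\hat u_{r,j-1}$. So the character acquires the term $y_{j-1}(\kappa)\varpi^d\hat u_{r,j-1}$ if $j>1$.

Finally write $\hat u=\varpi^{d\beta}u\varpi^{-d\beta}$ with a new variable $u$. This replaces $\kappa$ by $\kappa-d\beta$ in $\varpi^{-\kappa}$ and in the sum over $i$, and turns the acquired term into $y_{j-1}(\kappa)u_{r,j-1}$. In the Jacobian the entries $(j,i)$ and $(r,i)$ with $i<j$ cancel, and the entries $(i,j)$ with $j<i<r$ give $v^{-d(r-j-1)}$. Together with $\delta^{1/2}(\varpi^{d\beta})=v^{d(r-j)}$ this gives the factor $v^d$ in \eqref{eq:L}.
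\end{proof}

We say that $\nu\in\ZZ^{r-1}$ \emph{interlaces} $\mu$ if $\mu_j\geqslant\nu_j\geqslant\mu_{j+1}$ for all $j$. For $0\leqslant j<r$ define integers $p_j$ and $c_j$ by
\[ \sum_{i>j}\mu_i-\sum_{i>j}\nu_i=\ell p_j+c_j,\qquad0\leqslant c_j<\ell. \]

\begin{proposition}\label{prop:branching}
For strict $\mu=\ell\kappa+b$,
\[ W_{\theta,\tau}(\z;\mu)=\sum_\nu\omega_1\cdots\omega_{r-1}\,[p_0\equiv\theta_r\bmod n]\,[c_0=\tau_r]\,z_r^{p_0}\,W_{\theta',\tau'}(\z';\nu). \]
The sum is over strict $\nu$ interlacing $\mu$ such that $\nu_j\equiv c_j\bmod\ell$ whenever $\nu_j\neq\mu_j$, and
\[ \omega_j=\begin{cases}
v^{[c_j<b_j]}&\text{if }\nu_j=\mu_j,\\
(1-v)[p_j\equiv\theta_r\bmod n]&\text{if }\mu_j>\nu_j>\mu_{j+1},\\
g(\theta_r-p_j)&\text{if }\nu_j=\mu_{j+1}.
\end{cases} \]
\end{proposition}

\begin{proof}
Pass from the first line of \eqref{eq:ends} to the second by applying the lemma for $j=r-1,\ldots,1$, and follow the vector $\ell\kappa+b$. Step $j$ either leaves it alone, and then we put $\nu_j=\mu_j$, or lowers its $j$-th entry to any $\nu_j<\mu_j$ congruent modulo $\ell$ to its last entry and adds the difference to the last entry. So before step $j$ the last entry is $\ell p_j+c_j$. Only strict $\nu$ contribute at the end, by \eqref{eq:strict} in rank $r-1$. Below, $\kappa$ and $b$ denote the initial values.

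If $j<r-1$ and $\nu_{j+1}=\mu_{j+1}$, then step $j$ has $y=0$, and strictness gives $\nu_j>\mu_{j+1}$. The coefficient is $\omega_j$ by \eqref{eq:gaussvalues}.

Otherwise step $j$ has $y=y_j(\kappa)$ and $c_j=b_{j+1}$. The coefficient for $\nu_j=\mu_j$ is $v^{[c_j<b_j]}$ by \eqref{eq:strict}. For $\nu_j=\ell(\kappa_j-d)+b_{j+1}$ the valuation of $y\varpi^{-d}$ is $(\nu_j-\mu_{j+1})/\ell-1$. By \eqref{eq:gauss} and \eqref{eq:gaussvalues}, the coefficient is $\omega_j$ if $\nu_j\geqslant\mu_{j+1}$ and zero otherwise.
\end{proof}

\section{Specializations}\label{sec:specializations}

We show that Proposition~\ref{prop:branching} is the recursion that removes the top row of the grid. The formulas of Theorem~\ref{thm:duality} then follow by induction on $r$.

Let the top row have occupied columns $\mu$ above it and $\nu$ below it, both strict. If colors are ignored, such a row exists exactly when $\nu$ interlaces $\mu$, and it is unique. Its horizontal edges are occupied from column $\mu_j$ to column $\nu_j$ for $j<r$, and from $\mu_r$ to the right boundary. The vertex in column $\nu_j$ has type
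\begin{equation}\label{eq:types}
\mathtt b_1\text{ if }\nu_j=\mu_j,\qquad\mathtt c_1\text{ if }\mu_j>\nu_j>\mu_{j+1},\qquad\mathtt a_2\text{ if }\nu_j=\mu_{j+1},
\end{equation}
and every other vertex has weight $1$ or $z$.

Call a maximal stretch of occupied horizontal edges a \emph{run}, and measure the last run only as far as column $0$. A run has the color of the column where it starts. So the row can be colored, necessarily uniquely, exactly under the following condition.
\begin{enumerate}[label=(R)]
\item The length of the last run is congruent modulo $m$ to the right boundary color, and all other runs have length divisible by $m$.
\end{enumerate}
A run of length $L$ contributes $z^{\floor{L/m}}$, so the row contributes $z^{\floor{(|\mu|-|\nu|)/m}}$.

\subsection{Delta metaplectic ice}

In the Delta ice of \cite{mice,BBB} an occupied horizontal edge carries a \emph{charge} in $\ZZ/n\ZZ$ in place of a color. The charge is $1$ to the right of a $\mathtt c_2$ vertex, increases by one across each vertex, and must be $0$ to the left of a $\mathtt c_1$ vertex. In the order of Table~\ref{tab:weights} the weights are $1$, $g(c)z$, $1$, $z$, $(1-v)z$, $1$, where $c$ is the charge on the left.

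\begin{proof}[Proof of Theorem~\ref{thm:duality}\textup{(ii)}]
Give an edge of color $a$ just left of column $k$ the charge $a-k$. This is a bijection of states taking the right boundary $\tau$ to $\tau+1$, and it preserves weights apart from powers of $z$. A row of Delta ice contributes $z^{|\mu|-|\nu|}$. If its boundary color is $a$, this equals $z^a(z^n)^{\floor{(|\mu|-|\nu|)/n}}$ by (R). The first equality follows.

For the second, take $\ell=1$ in Proposition~\ref{prop:branching}. The top row has parameter $z_r$ and boundary color $\theta_r$. Here $p_0=|\mu|-|\nu|$ is the total length of the runs, and for $j\geqslant1$, $p_j$ is the part of that length to the right of column $\nu_j$. The proposition imposes $p_j\equiv\theta_r$ for $j=0$ and at each $\mathtt c_1$ vertex. Taking successive differences shows that these congruences are exactly (R).

Suppose that a run of color $a$ passes through an $\mathtt a_2$ vertex in column $\nu_j$. If it is the last run, then $p_j=\nu_j$ and $a=\theta_r$. Otherwise it ends at a $\mathtt c_1$ vertex in a column $\nu_i\equiv a$, and $p_j=p_i+\nu_j-\nu_i$. In both cases $\theta_r-p_j\equiv a-\nu_j$, which is the charge. By \eqref{eq:types}, the coefficient of $W_{\theta',\tau'}(\z';\nu)$ is therefore the Delta weight of the row. Induction and \eqref{eq:Wphi} finish the proof.
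\end{proof}

\subsection{Iwahori ice}

In its monochrome form, the Iwahori ice of~\cite{Iwahori} has $m=r$ and the weights in the Iwahori line of Table~\ref{tab:weights}. Its boundary data are $P$, which determines $\bb$ up to renaming colors, shortest coset representatives $w$ and $w'$, and a weight $\lambda$ with $\lambda_r\geqslant0$ that is \emph{$w'$-almost dominant}:
\[ \lambda_i-\lambda_{i+1}\geqslant-[\,w'^{-1}(i)>w'^{-1}(i+1)\,]. \]
The right boundary is $w\bb$, and the color $(w'\bb)_i$ enters in the block of $m$ columns numbered $(\lambda+\rho)_i$.

\begin{proof}[Proof of Theorem~\ref{thm:duality}\textup{(i)}]
The data just described give $\tau=w\bb$ and $\mu=m(\lambda+\rho)+b$ with $b=w'\bb$. A shortest $w'$ keeps equal letters in order, so $w'^{-1}(i)>w'^{-1}(i+1)$ exactly when $b_i>b_{i+1}$. By \eqref{eq:strict}, almost dominance is then the strictness of $\mu$. This matches the two models and their boundary data.

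Now let $m$ be arbitrary, take $(n,\ell)=(1,m)$ and drop $\theta$. For a tuple $x$ put $x^*=(m-1-x_r,\ldots,m-1-x_1)$. Let $D=\operatorname{diag}(1,-1,1,\ldots)$. The automorphism $h\mapsto w_0D\,{}^th^{-1}Dw_0$ preserves $U$, $U_-$ with its measure, and $\delta$. It sends $e_{i+1,i}(x)$ to $e_{r+1-i,r-i}(x)$, $\varpi^\nu$ to $\varpi^{-w_0\nu}$, $K_b$ to $K_{b^*}$, and $w$ to $w_0ww_0$ up to diagonal signs. Applying it in \eqref{eq:f} and \eqref{eq:W} gives
\[ W_\tau(z_1,\ldots,z_r;\mu)=W_{\tau^*}(z_r^{-1},\ldots,z_1^{-1};\mu^*). \]
Expand the right side by Proposition~\ref{prop:branching} and reflect back in rank $r-1$. Let $a_j$ be the residue of $\sum_{i\leqslant j}\mu_i-\sum_{i<j}\nu_i$ modulo $m$. The result is
\[ W_\tau(\z;\mu)=\sum_\nu\omega^*_1\cdots\omega^*_{r-1}\,[a_r=\tau_1]\,z_1^{\floor{(|\mu|-|\nu|)/m}}\,W_{(\tau_2,\ldots,\tau_r)}(z_2,\ldots,z_r;\nu). \]
The sum is over strict $\nu$ interlacing $\mu$ with $\bar\nu_j=a_j$ whenever $\nu_j\neq\mu_{j+1}$, and $\omega^*_j$ equals $-v$, $1-v$ and $v^{[a_j>\bar\nu_j]}$ in the three cases of \eqref{eq:types}.

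We have $a_1=\bar\mu_1$. After an $\mathtt a_2$ vertex in column $\nu_j$ we have $a_{j+1}=a_j$, and otherwise the condition $\bar\nu_j=a_j$ gives $a_{j+1}=\bar\mu_{j+1}$. So, reading from the left, $a_j$ is the color carried from column $\mu_j$ to column $\nu_j$, or to the boundary if $j=r$. The conditions say that a path descends only in a column of its own color and that the color $\tau_1$ exits on the right. The $\omega^*_j$ are the Iwahori weights of the vertices \eqref{eq:types} without their powers of $z$. Hence each coefficient is the weight of the top row, and induction and \eqref{eq:Wphi} finish the proof.
\end{proof}

\subsection{Changing the twist}

\begin{proof}[Proof of Corollary~\ref{cor:duality}]
We claim that for fixed $q$, $\mu$ and $\tau$, all states depend on $\Phi$ and $\alpha$ through the same factor. Each vertex with an occupied bottom edge contributes one $\Phi$, giving $\Phi^{r(r-1)/2}$.

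For a word $a$ of colors let $A(a)$ be the product of $\alpha_{a_i,a_j}$ over $i<j$ with $a_i<a_j$. Read the colors of the occupied edges along a staircase cut from the lower left corner of the grid to the upper right corner, counting a vertical edge in column $k$ as $\bar k$. Move the cut from the left and top boundaries to the bottom and right boundaries, one vertex at a time. The word starts as $\bar\mu$ and ends as $w_0\tau$. It changes only at $\mathtt a_2$ vertices, where adjacent letters $a,\bar k$ become $\bar k,a$ and $A$ is divided by $\alpha_{a,k}$. So the $\alpha$'s in any state have product $A(\bar\mu)/A(w_0\tau)$, which proves the claim.

Take $q^2=v$ and $\tau=w_0\theta$. The Iwahori values of $\Phi$ and $\alpha$ then give the Iwahori weights with $v^{-1}$ in place of $v$. Passing to the metaplectic values multiplies $\Phi$ by $-v$, and multiplies $\alpha_{a,k}$ by $-g(a-k)/v$ for $0\leqslant a<k<n$. Now apply both parts of Theorem~\ref{thm:duality}.
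\end{proof}

\section{Fock space operators}\label{sec:fock}

Let $V$ have basis $u_k$ ($k\in\ZZ$) and put $xu_k=u_{k-m}$. The twisted quantum exterior algebra $\Lambda$ is the tensor algebra of $V$ modulo a space $R\subset V\otimes V$ of quadratic relations. We write its product without wedges. The only relations we need explicitly are
\begin{equation}\label{eq:wedge}
u_ku_k=0,\qquad u_lu_k=-q\alpha_{l,k}\,u_ku_l\quad(0<k-l<m).
\end{equation}
The next two facts belong to the construction of $\mathfrak F$ and the $J_s$ in \cite{KMS} and \cite[Section~2]{Vertex}.
\begin{enumerate}[label=(F\arabic*)]
\item For $s>0$ the operator $x^s$ on $V$ extends to a derivation $J_s$ of $\Lambda$.
\item The algebra $\Lambda$ acts on $\mathfrak F$ by wedging on the left. We have $u_k\ket\emptyset=0$ for $k<0$, and $J_s(\omega\ket\emptyset)=J_s(\omega)\ket\emptyset$ for $\omega\in\Lambda$ and $s>0$.
\end{enumerate}
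Let $x_1,x_2$ denote $x$ on the two factors of $V\otimes V$. By (F1), $R$ is stable under all $x_1^s+x_2^s$, and so under all symmetric polynomials in $x_1,x_2$.

We work with formal power series in $z$. As the exponential of a derivation, $\Gamma=e^{H(z)}$ is an algebra automorphism of $\Lambda[[z]]$. On $V$ it acts by $(1-q^2zx)/(1-zx)$. Put
\[ \xi_k=\frac{(1-q^2)z}{1-zx}\,u_k. \]
Represent the spin on the horizontal edge just left of column $k$ by $E_k(+)=1$, or by $E_k(a)=\xi_l$ where $l\equiv a\bmod m$ and $k-m<l\leqslant k$.

\begin{lemma}\label{lem:exchange}
Let $\Phi=-q$. For a left spin $a$, possibly $+$, and a top spin $i\in\{0,1\}$,
\[ E_k(a)\,\Gamma(u_k)^i=\sum_{i',a'}\operatorname{wt}_k(a,i;i',a')\,u_k^{i'}E_{k-1}(a'), \]
where $\operatorname{wt}_k$ is the weight of the vertex in column $k$ with bottom spin $i'$ and right spin $a'$.
\end{lemma}

\begin{proof}
The cases $i=0$, $a\neq\bar k$ say that $E_k(a)=E_{k-1}(a)$, which is clear. The others read
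\begin{align*}
\Gamma(u_k)&=u_k+\xi_{k-m}&&(\mathtt b_1,\mathtt c_2),\\
\xi_k&=(1-q^2)z\,u_k+z\,\xi_{k-m}&&(\mathtt c_1,\mathtt b_2),\\
\xi_k\,\Gamma(u_k)&=-q^2z\,u_k\,\xi_{k-m}&&(\mathtt a_2),\\
\xi_l\,\Gamma(u_k)&=\gamma\,u_k\,\xi_l&&(\mathtt a_2),
\end{align*}
where $k-m<l<k$ and $\gamma=-q\alpha_{l,k}$. The first two follow from the definitions. For the last two, let $S=(1-q^2)z/\bigl((1-zx_1)(1-zx_2)\bigr)$. In $(V\otimes V)[[z]]$,
\begin{align*}
\xi_k\otimes\Gamma(u_k)+q^2z\,u_k\otimes\xi_{k-m}&=S\,(1-q^2z^2x_1x_2)\,u_k\otimes u_k,\\
\xi_l\otimes\Gamma(u_k)-\gamma\,u_k\otimes\xi_l&=S\,(u_l\otimes u_k-\gamma\,u_k\otimes u_l)\\
&\qquad+zS\,(\gamma\,u_{k-m}\otimes u_l-q^2u_l\otimes u_{k-m}).
\end{align*}
Each term on the right is a symmetric series in $x_1,x_2$ applied to a relation \eqref{eq:wedge}. For the last term use $0<l-(k-m)<m$ and $-q\alpha_{k,l}=q^2/\gamma$. So both right sides vanish in $\Lambda[[z]]$.
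\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fock}]
First let $\Phi=-q$. By (F2), $e^{H(z)}\ket\mu=\Gamma(u_{\mu_1})\cdots\Gamma(u_{\mu_N})\ket\emptyset$. Insert $1=E_{\mu_1}(+)$ on the left and move it across columns $\mu_1,\mu_1-1,\ldots,0$ by Lemma~\ref{lem:exchange}. This gives
\[ e^{H(z)}\ket\mu=\sum_{\mathfrak s}\operatorname{wt}(\mathfrak s)\,u_{\nu_1}u_{\nu_2}\cdots E_{-1}(a)\ket\emptyset, \]
summed over one-row states $\mathfrak s$ with top $\mu$ and empty left end, where $\nu$ is the bottom of $\mathfrak s$ and $a$ is its right end. If $a\neq+$, then $E_{-1}(a)$ involves only $u_k$ with $k<0$ and annihilates $\ket\emptyset$. The remaining terms are $T(z)\ket\mu$.

For general $\Phi$, each of the $N$ occupied bottom edges contributes a further factor $-\Phi/q$, and $J_0+1$ acts on $\ket\mu$ and $\ket\nu$ by $N$. So the theorem holds on all $\ket\mu$. Finally, $Q$ commutes with $H(z)$ and raises $J_0$ by $m$, so both sides satisfy $XQ=(-\Phi/q)^mQX$. Every basis vector of $\mathfrak F$ has the form $Q^{-k}\ket\mu$, and the theorem follows.
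\end{proof}

\end{document}
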